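\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subpath}{Subpath}
\numberwithin{equation}{section}
\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Divergence functions of vigorous and micro-supported groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated group of homeomorphisms of $\Ca^n$ containing the higher-dimensional Thompson's group $nV$ has linear divergence, and that the detours can avoid arbitrary sets of exponential size. Hence no separable subset disconnects an asymptotic cone. For general groups with a micro-supported compressible action, we show that the divergence is $o(r^2)$ and that this bound is optimal.
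\end{abstract}

\maketitle

\section{Introduction}

Thompson's groups $F$, $T$, and $V$ act on the interval, the circle, and the Cantor set $\Ca$, and many of their relatives are defined by similar actions. For instance, Brin's group $nV$ acts on $\Ca^n$ by replacing prefixes in each coordinate \cite{Brin}. These actions share two features. They are \emph{micro-supported}: every nonempty open set supports a nontrivial element. They are also \emph{compressible}: some nonempty open set can be moved into every nonempty open set. The groups $V$ and $nV$ have a stronger compression property, and Bleak, Elliott, and Hyde \cite{BEH} call the groups with this property \emph{vigorous}.

The divergence function of a group measures the length of detours around balls in its Cayley graph \cite{Gersten}. Golan and Sapir \cite{GS} proved that it is linear for $F$, $T$, and $V$, and raised the question for other Thompson-like groups. Linearity has since been established for braided Thompson groups, Brown--Thompson groups, the Lodha--Moore group, and Houghton groups \cite{KodamaBV,Sheng,Lifschitz,Issini}. Our starting point is the theorem of Kodama \cite{Kodama} that $nV$ has linear divergence. Its proof, like that of \cite{GS}, estimates word lengths by means of diagrams specific to the group. Francoeur, Issini, and Nagnibeda have announced work on the divergence of weakly branch groups and of certain micro-supported groups \cite{FIN}. We have not seen their statements, which may overlap with the linear cases below.

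Our first result strengthens Kodama's theorem in both its hypothesis and its conclusion.

\begin{theorem}\label{thm_vigorous}
Let $G$ be a finitely generated vigorous group, for example any finitely generated group of homeomorphisms of $\Ca^n$ containing $nV$. For every finite generating set, there exist $C,c>0$ such that any $x,y\in G$ are joined by a random path $\gamma$ of length at most $C\,d(x,y)$ with
\begin{equation}\label{eq_robust}
\PP(z\in\gamma)\le C e^{-c\,d(z,\{x,y\})}\qquad\text{for every } z\in G.
\end{equation}
In particular, $G$ has linear divergence, and in every asymptotic cone of $G$ the complement of any separable subset is path-connected.
\end{theorem}

We say that a group with such random paths, for every finite generating set, has \emph{robustly linear divergence}. In such a group, a path of linear length can avoid \emph{any} set of fewer than $e^{cr}/C$ vertices lying at distance at least $r$ from its endpoints. The decay in \eqref{eq_robust} cannot be faster than exponential, since $\gamma$ must cross the spheres around $x$. The property is strictly stronger than linear divergence, as $\ZZ^2$ shows, and to our knowledge it is new even for $V$.

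Theorem \ref{thm_vigorous} places no regularity condition on the homeomorphisms. It applies to all finitely generated twisted Brin--Thompson groups \cite{BZ} and R\"over--Nekrashevych groups. By \cite[Theorem A]{GT}, it also applies to finitely generated topological full groups of essentially principal, purely infinite, minimal Cantor groupoids.

It is natural to ask whether every finitely generated micro-supported group has linear divergence. The answer is negative, and for compressible actions we determine the best general bound. Here $\phi_\delta$ denotes the $\delta$-divergence function.

\begin{theorem}\label{thm_upper}
Let $G$ be a finitely generated group of homeomorphisms of a Hausdorff space $X$ whose action is micro-supported and compressible. Then $\phi_\delta(r)=o(r^2)$ for some $\delta>0$. Moreover, $G$ has robustly linear divergence in each of the following cases:
\begin{enumerate}
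\item $X$ is the line or the circle;
\item $X$ is a metric space, every element of $G$ is Lipschitz, and there are $f\in G$ and a nonempty open set $O$ such that $\operatorname{diam}(f^jO)$ decays exponentially in $j$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_lower}
For every function $\psi\colon\mathbb{N}\to\mathbb{R}_{>0}$ with $\psi(r)=o(r^2)$, there is a $3$-generated group of homeomorphisms of $\Ca$ with the following properties. Its action is micro-supported and extremely proximal, hence compressible, and for every $\delta\in(0,1)$ we have $\phi_\delta(r)>\psi(r)$ for all sufficiently large $r$.
\end{theorem}

Thus vigor cannot be weakened to micro-support and extreme proximality in Theorem \ref{thm_vigorous}. We do not treat topological full groups of minimal systems with an invariant probability measure, whose actions are not compressible.

Section \ref{sec_pre} contains the definitions. In Section \ref{sec_vig}, we construct the random paths and prove Theorem \ref{thm_vigorous}. The idea of passing through products of elements with disjoint supports is due to Golan and Sapir; choosing these elements at random removes the need for lower bounds on word length. Theorems \ref{thm_upper} and \ref{thm_lower} are proved in Sections \ref{sec_upper} and \ref{sec_lower}.

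\section{Preliminaries}\label{sec_pre}

\subsection{Groups of homeomorphisms}
Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$. An element is \emph{supported in} a set $A$ if it fixes every point outside $A$. An action on a Cantor set is \emph{extremely proximal} if every proper clopen set can be moved into every nonempty open set.

\begin{definition}[\cite{BEH}]
A group $G$ of homeomorphisms of a Cantor set is \emph{vigorous} if, for every clopen set $A$ and all nonempty clopen sets $B,C\subsetneq A$, some $g\in G$ supported in $A$ satisfies $gB\subset C$.
\end{definition}

Any two nonempty clopen subsets of $\Ca^n$ can be partitioned into the same number of dyadic boxes. Hence an element of $nV$ supported in $A$ maps $B$ onto $C$ and $A\setminus B$ onto $A\setminus C$. So $nV$ is vigorous, and so is every group of homeomorphisms containing it.

\subsection{Divergence functions}
Let $G$ have a finite symmetric generating set $S$. We write $|g|$ for the word length, $d(x,y)=|x^{-1}y|$, and $B(R)=\{z\in G : |z|<R\}$. Paths are edge paths in the Cayley graph, and $\|\gamma\|$ is the length of a path or a word $\gamma$. For $\delta\in(0,1)$ and $r\in\mathbb{N}$, put
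\[
\phi_\delta(r)=\max_{|x|=|y|=r}\ \inf\{\|\gamma\| : \gamma \text{ joins $x$ to $y$ and avoids } B(\delta r)\}.
\]
This is nondecreasing in $\delta$. The group has \emph{linear divergence} if $\phi_\delta(r)=O(r)$ for some $\delta$. By Dru\c{t}u, Mozes, and Sapir \cite{DMS}, this holds if and only if no asymptotic cone of $G$ has a cut-point.

\begin{proposition}\label{prop_cones}
If $G$ has robustly linear divergence, then it has linear divergence, and the complement of any separable subset of an asymptotic cone of $G$ is path-connected.
\end{proposition}

\begin{proof}
Choose $\delta\in(0,1/2)$ such that $\#B(\delta t)\le e^{ct/4}$ for all $t>0$. If $t=d(z,\{x,y\})$, then by \eqref{eq_robust} the random path from $x$ to $y$ meets the ball $zB(\delta t)$ with probability at most $Ce^{-ct/4}$. Taking $z=1$ gives the first claim.

Let $K$ be a separable subset of a cone with scaling sequence $(d_n)$, and let $x=(x_n)$ and $y=(y_n)$ lie outside $K$. Take a dense sequence of points $z^i=(z^i_n)$ in $K$, and put $t^i_n=d(z^i_n,\{x_n,y_n\})$. Consider the balls $z^i_nB(\delta t^i_n)$ with $1\le i\le d_n$ and $t^i_n\ge\sqrt{d_n}$. The random path from $x_n$ to $y_n$ meets one of them with probability at most $Cd_ne^{-c\sqrt{d_n}/4}$, which tends to $0$. Hence we may choose paths of length at most $C\,d(x_n,y_n)$ that avoid all of them. Their ultralimit is a path from $x$ to $y$ whose distance from $z$ is at least $\delta\, d(z,\{x,y\})$ for every $z=z^i$. By continuity, the same holds for every $z\in K$, so the path misses $K$.
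\end{proof}

\section{Proof of Theorem \ref{thm_vigorous}}\label{sec_vig}

\subsection{Construction of the path}
In this subsection, $G$ is any group of bijections of a set $X$, with a fixed finite generating set. We call $U\subset X$ \emph{branching} if some nontrivial $b\in G$ is supported in $U$, and there are $u_0,u_1\in G$ such that $u_0U$ and $u_1U$ are disjoint subsets of $U$. Fix such data, and let $L=\max\{|b|,|u_0|,|u_1|\}$. For a binary word $w=w_1\cdots w_m$, put
\[
u_w=u_{w_1}\cdots u_{w_m},\qquad b_w=u_wbu_w^{-1},
\]
and let $E(m)=\{b_w : w\in\{0,1\}^m\}$. For fixed $m$, the sets $u_wU$ are pairwise disjoint. Hence $E(m)$ consists of $2^m$ elements, each supported in $U$ and of length at most $L(2m+1)$.

\begin{lemma}\label{lem_exit}
There exist $C_0,c_0>0$ and paths $\gamma_w$ from $1$ to $b_w$ such that the following holds for every $m$. If $w$ is uniform in $\{0,1\}^m$, then $\|\gamma_w\|\le L(2m+1)$ and $\PP(z\in\gamma_w)\le C_0e^{-c_0|z|}$ for every $z\in G$.
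\end{lemma}

\begin{proof}
For $0\le t\le m$, write $w=w'w''$ with $w'$ of length $t$, and put
\[
y_t=u_{w'},\qquad y_{2m+1-t}=b_wu_{w'}=u_{w'}b_{w''}.
\]
Then $y_0=1$, $y_{2m+1}=b_w$, and $d(y_t,y_{t+1})\le L$. Join consecutive points by geodesics to obtain $\gamma_w$.

Both displayed elements map $U$ onto $u_{w'}U$, so each of them determines $w'$. The second then determines $b_{w''}$, and hence $w$. Therefore, for $0\le t\le 2m+1$, the point $y_t$ takes any given value with probability at most $2^{-\min\{t,m\}}\le2^{-(t-1)/2}$. If $z\in\gamma_w$, then $d(y_t,z)\le L$ for some $t$, and necessarily $t\ge |z|/L-1$. Summing over these $t$ and over the points within distance $L$ of $z$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop_path}
Let $k,m\ge1$ and $M\ge L(2m+1)$. Suppose that $z_0,\dots,z_k\in G$ and finite sets $E_0,\dots,E_k\subset G$ satisfy the following:
\begin{enumerate}
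\item $E_i=z_iE(m)z_i^{-1}$ for $i\in\{0,k\}$, and $\#E_i\ge2^m$ for all $i$;
\item every element of $E_{i-1}$ commutes with every element of $E_i$;
\item $d(z_{i-1},z_i)\le M$, and $d(z_i,hz_i)\le M$ for all $h\in E_i$.
\end{enumerate}
Then there is a random path $\gamma$ from $z_0$ to $z_k$ with $\|\gamma\|\le7kM$ and
\[
\PP(z\in\gamma)\le 2C_0e^{-c_0d(z,\{z_0,z_k\})}+7kM2^{-m}\qquad\text{for every } z\in G.
\]
\end{proposition}

\begin{proof}
Choose $h_i\in E_i$ uniformly and independently. The path consists of Subpath \ref{sp1}, then Subpaths \ref{sp2} and \ref{sp3} for $i=1,\dots,k$ in turn, and finally Subpath \ref{sp4}. We fix a geodesic between each pair of vertices in advance.

\begin{subpath}\label{sp1}
Write $h_0=z_0b_wz_0^{-1}$, and follow $z_0\gamma_w$ from $z_0$ to $h_0z_0$.
\end{subpath}

\begin{subpath}\label{sp2}
Take the geodesic from $z_{i-1}$ to $h_iz_{i-1}$, whose length is at most $3M$, and translate it by $h_{i-1}$. It now joins $h_{i-1}z_{i-1}$ to $h_{i-1}h_iz_{i-1}=h_ih_{i-1}z_{i-1}$.
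\end{subpath}

\begin{subpath}\label{sp3}
Take the geodesic from $h_{i-1}z_{i-1}$ to $z_i$, whose length is at most $2M$, and translate it by $h_i$. It now joins $h_ih_{i-1}z_{i-1}$ to $h_iz_i$.
\end{subpath}

\begin{subpath}\label{sp4}
Write $h_k=z_kb_vz_k^{-1}$, and follow $z_k\gamma_v$ backwards from $h_kz_k$ to $z_k$.
\end{subpath}

The total length is at most $(5k+2)M\le7kM$. Lemma \ref{lem_exit} controls Subpaths \ref{sp1} and \ref{sp4}. In Subpaths \ref{sp2} and \ref{sp3}, the translating element is independent of the geodesic being translated. Hence each of their vertices equals $z$ with probability at most $2^{-m}$. There are at most $k(5M+2)\le7kM$ such vertices.
\end{proof}

\begin{corollary}\label{cor_criterion}
Let $U$ be branching. Suppose that there are a finite set $\Theta\subset G$ and a constant $K$ with the following property: for every $g\ne1$ there are $t,t'\in\Theta$ such that at least $2^{|g|}$ elements of length at most $K|g|$ fix $tU\cup gt'U$ pointwise. Then $G$ has random paths as in Theorem \ref{thm_vigorous}.
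\end{corollary}

\begin{proof}
By translation, we may assume $x=1$ and $y=g\neq1$. Apply Proposition \ref{prop_path} with $m=|g|$, $(z_0,z_1,z_2)=(t,1,gt')$, and $E_1$ the given set of elements. Condition (2) holds because the elements of $E_0$ and $E_2$ are supported in $tU$ and $gt'U$, and we can take $M=O(m)$. Add geodesics of bounded length from $1$ to $t$ and from $gt'$ to $g$. The resulting path has length $O(m)$, so it visits only vertices with $d(z,\{1,g\})=O(m)$. For these, the term $14M2^{-m}$ is exponentially small in $d(z,\{1,g\})$, and \eqref{eq_robust} follows.
\end{proof}

\subsection{Three-cycles in vigorous groups}
For the rest of this section, $G$ is a vigorous group of homeomorphisms of a Cantor set $X$. Call an element \emph{small} if it fixes a nonempty open set pointwise. Any nonempty proper clopen set $B$ can be moved into any nonempty clopen set $C$ by a small element. Indeed, shrink $C$ so that $B\cup C\ne X$, and apply vigor to a clopen set $A$ with $B\cup C\subsetneq A\subsetneq X$.

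Let $\cP$ be the set of homeomorphisms between clopen subsets of $X$ that locally agree with small elements. The next lemma is a variant of the approximate fullness studied in \cite{BEH}. We include a proof, since $G$ need not be perfect or generated by small elements.

\begin{lemma}\label{lem_full}
\begin{enumerate}
\item The set $\cP$ is closed under composition, inversion, and conjugation by elements of $G$.
\item If the domain and the range of $\theta\in\cP$ are both different from $X$, then $\theta$ extends to an element of $G$.
\item Let $\theta_1,\theta_2,\theta_3\in\cP$ have the same domain and pairwise disjoint ranges that do not cover $X$. Then $G$ contains the \emph{three-cycle} $\theta_1\xi\mapsto\theta_2\xi\mapsto\theta_3\xi\mapsto\theta_1\xi$, extended by the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only composition needs an argument. Let $g_1,g_2$ fix nonempty clopen sets $O_1,O_2$ pointwise, and let $\xi\in X$. After shrinking, $O_1$ and $O_2$ are proper subsets of a clopen set $A$ that contains neither $g_1\xi$ nor $g_2g_1\xi$. Take $h$ supported in $A$ with $hO_1\subset O_2$. Then $h^{-1}g_2hg_1$ fixes $O_1$ pointwise and agrees with $g_2g_1$ near $\xi$.

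(2) After composing with small elements on both sides, we may assume that the domain $D$ and the range $D'$ are disjoint and do not cover $X$. Partition $D$ into finitely many nonempty clopen sets $D_i$ on which $\theta$ agrees with small elements $g_i$, and put $B_i=D_i\cup\theta D_i$. Choose pairwise disjoint nonempty clopen sets $C_i\subsetneq X\setminus(D\cup D')$.

Since $g_i$ moves every point of $B_i$, it fixes pointwise a nonempty clopen set $O_i\subsetneq X\setminus B_i$. Take $h_i$ supported in $X\setminus B_i$ that moves $X\setminus(B_i\cup O_i)$ into $C_i$. Then $h_ig_ih_i^{-1}$ is supported in $B_i\cup C_i$ and agrees with $\theta$ on $D_i$. The product of these elements extends $\theta$.

(3) We may assume that $\theta_1$ is the identity map of a nonempty clopen set $D$. Choose disjoint nonempty clopen sets $A,B\subset X\setminus D$ with $D\cup A\cup B\ne X$. Take $\alpha$ supported in $D\cup A$ with $\alpha D\subset A$, and $\beta$ supported in $D\cup B$ with $\beta D\subset B$.

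Let $\sigma$ be the involution that exchanges $\xi$ and $\alpha\xi$ for all $\xi\in D$. It agrees with $\alpha$ on $D\cup B$, so $[\alpha,\beta]=\sigma\cdot\beta\sigma\beta^{-1}$. This is the three-cycle $\xi\mapsto\alpha\xi\mapsto\beta\xi\mapsto\xi$. By (2), some element of $G$ is the identity on $D$, equals $\theta_2\alpha^{-1}$ on $\alpha D$, and equals $\theta_3\beta^{-1}$ on $\beta D$. Conjugating $[\alpha,\beta]$ by it gives the required element.
\end{proof}

\subsection{Estimates of the word length}
The image of a fixed clopen set under $g$ may be very complicated. We show that three-cycles on such sets nevertheless have length $O(|g|)$.

Fix a nonempty clopen set $Y\ne X$. Choose $\varphi_1,\dots,\varphi_5\in\cP$ with domain $X$ such that $Y,\varphi_1X,\dots,\varphi_5X$ are pairwise disjoint and do not cover $X$. Such maps are obtained by cutting $X$ into two clopen pieces and compressing each piece. Let $\varphi_0$ be the identity map of $Y$.

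For a clopen set $Z$ and distinct indices $i,j,k$, let $Z(ijk)\in G$ be the three-cycle given by the restrictions of $\varphi_i,\varphi_j,\varphi_k$ to $Z$. The index $0$ is allowed only when $Z\subset Y$. Put
\[
\ell(Z)=\max\{|Z(ijk)| : i,j,k\in\{1,\dots,5\}\text{ distinct}\}.
\]
Part (2) of the next lemma is the commutator simulation of a conjunction, familiar from Barrington's theorem \cite{Barrington} and from the finite generation of full groups \cite{Nek}.

\begin{lemma}\label{lem_cost}
There is a constant $K_0$ such that, for all clopen sets $Z,Z'$ and all $g\in G$,
\begin{enumerate}
\item $\ell(gZ)\le\ell(Z)+K_0|g|$;
\item $\ell(Z\cap Z')\le2\ell(Z)+2\ell(Z')$;
\item $|Z(102)|\le2\ell(Z)+K_0$ if $Z\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a generator. The union of the five maps $\varphi_i\circ(s\varphi_i^{-1}s^{-1})$ belongs to $\cP$, and its domain and range are proper. By Lemma \ref{lem_full}, it extends to some $e_s\in G$. Then $\hat s=e_ss$ satisfies $\hat s\varphi_i=\varphi_is$ for $1\le i\le5$. Multiplying these elements along a geodesic word for $g$, we obtain $\hat g$ with $|\hat g|=O(|g|)$ and $\hat g\varphi_i=\varphi_ig$. Conjugation by $\hat g$ takes $Z(ijk)$ to $(gZ)(ijk)$, which proves (1).

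For five distinct symbols we have $[(i\,j\,p),(i\,k\,q)]=(i\,j\,k)$. Applying this to the points $\varphi_i\xi$, separately for each $\xi\in X$, gives
\[
[Z(ijp),Z'(ikq)]=(Z\cap Z')(ijk).
\]
This proves (2). The case $[Y(103),Z(124)]=Z(102)$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_vigorous}]
Take a nonempty clopen set $U\subsetneq Y$ and a point $\xi\in U$. By vigor, $U$ is branching, and we can take $u_0,u_1$ supported in $Y$. Choose $t\in G$ with $tU\cap Y=\emptyset$. We verify the hypothesis of Corollary \ref{cor_criterion} for $\Theta=\{t,u_0,u_1\}$.

Let $m=|g|\ge1$. The sets $gu_0U$ and $gu_1U$ are disjoint. Hence, for some $t'\in\{u_0,u_1\}$, the set
\[
\Omega=\{w\in\{0,1\}^{m+2} : u_w\xi\notin gt'U\}
\]
has at least $2^{m+1}$ elements. Take three distinct words in $\Omega$, and let $v_1,v_2,v_3$ be the corresponding elements $u_w$. The clopen set
\[
Z=U\cap\bigcap_{i=1}^3 v_i^{-1}g(X\setminus t'U)
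\]
contains $\xi$. By Lemma \ref{lem_cost}, we have $|Z(102)|=O(m)$.

The five maps $v_1,v_2,v_3,\varphi_1,\varphi_2$ take $Z$ to pairwise disjoint sets. Since $v_i$ is supported in $Y$, the element $v_iZ(102)v_i^{-1}$ is the three-cycle given by the restrictions of $\varphi_1,v_i,\varphi_2$ to $Z$. These three elements have length $O(m)$, and they generate the alternating group on the five sets, which has order $60$. Hence the three-cycle $h$ given by the restrictions of $v_1,v_2,v_3$ to $Z$ also has length $O(m)$.

By the definition of $Z$, the element $h$ is supported in $Y\setminus gt'U$, so it fixes $tU\cup gt'U$ pointwise. Moreover, $hv_1\xi=v_2\xi$. Keeping $v_1,v_3$ fixed and varying $v_2$, we obtain at least $2^{m+1}-2\ge2^m$ distinct such elements. Corollary \ref{cor_criterion} and Proposition \ref{prop_cones} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_upper}}\label{sec_upper}

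Since the action is micro-supported, $X$ has no isolated points. Let $U$ be a nonempty open set that can be moved into every nonempty open set. Every nonempty open subset of $U$ has the same property and is therefore branching. So we may shrink $U$ freely, and we assume that it is not dense.

\subsection{The subquadratic bound}
For every $g\in G$, the complements of the closures of $U$ and $gU$ contain disjoint nonempty open sets. Hence we can fix $g',g''\in G$ such that consecutive terms of $U,g'U,g''U,gU$ are disjoint.

Fix an integer $l\ge1$, and let $x\ne y$ satisfy $|x|=|y|=r$. Cut a geodesic from $x$ to $y$ into at most $2r/l+1$ segments of length at most $l$. Between the endpoints $z$ and $zg$ of each segment, insert $zg'$ and $zg''$. This gives points $x=z_0,\dots,z_k=y$ with $k\le3(2r/l+1)$ and $z_{i-1}U\cap z_iU=\emptyset$, and the distances $d(z_{i-1},z_i)$ are bounded in terms of $l$.

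For large $r$, Proposition \ref{prop_path} applies with $m=r$, $M=L(2r+1)$, and $E_i=z_iE(r)z_i^{-1}$. For $\delta\le1/2$, the resulting path meets $B(\delta r)$ with probability at most
\[
(\#S+1)^{\delta r}\bigl(2C_0e^{-c_0r/2}+O(r^2)2^{-r}\bigr).
\]
This tends to $0$ for a small $\delta>0$ that does not depend on $l$. The path has length at most $7kM$, so $\limsup_{r\to\infty}\phi_\delta(r)/r^2\le84L/l$. Since $l$ is arbitrary, $\phi_\delta(r)=o(r^2)$.

\subsection{The linear cases}
In both cases we verify the hypothesis of Corollary \ref{cor_criterion}.

In case (1), we regard the line as a subset of the circle and take $U$ to be an interval. Choose four intervals $I_j=t_jU$ with disjoint closures, and let $\Theta=\{t_1,\dots,t_4\}$. An interval that meets three of the $I_j$ contains two of the four gaps between them. As the four intervals $gI_j$ are disjoint, one of them, say $gI_k$, misses two distinct intervals $I_i$ and $I_j$. The elements of $t_jE(|g|)t_j^{-1}$ then fix $I_i\cup gI_k$ pointwise.

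In case (2), we take $U\subset O$. Choose $\Theta=\{t_0,t_1\}$ such that $t_0U$ and $t_1U$ are at distance $\ep>0$. Let $\Lambda\ge1$ be a Lipschitz constant for all generators. For $g\ne1$, there is $j=O(|g|)$ with $\Lambda^{|g|}\operatorname{diam}(f^jU)<\ep$. Then $f^jU$ misses $tU$ and $g^{-1}f^jU$ misses $t'U$, for some $t,t'\in\Theta$. The elements of $f^jE(|g|)f^{-j}$ fix $tU\cup gt'U$ pointwise. This proves Theorem \ref{thm_upper}. \qed

\section{Proof of Theorem \ref{thm_lower}}\label{sec_lower}

We add a new generator to a group acting on a tree, and we specify this generator on more and more half-trees. Each finite stage gives a group whose divergence is at least quadratic. The required group is a limit of these groups with rapidly growing injectivity radii, in the spirit of \cite{OOS}.

\subsection{Lists and reduced words}
Let $Q=\langle\rho,\iota\mid\iota^2\rangle$. Let $\cT$ be the tree with vertex set $Q/\langle\rho\rangle$, base vertex $o=\langle\rho\rangle$, and directed edges $fe$ for $f\in Q$, where $e=(o,\iota o)$. Every vertex has infinite valence, and $Q$ acts simply transitively on the directed edges. In particular, a nontrivial element of $Q$ fixes at most two ends of $\cT$.

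Let $Y$ be the half-tree into which $e$ points. Every half-tree is $fY$ for a unique $f\in Q$, and its complement is $f\iota Y$. The sets $\partial W$, for half-trees $W$, form a basis of the completely metrizable space of ends $\partial\cT$.

A \emph{core} is a nonempty subtree obtained from $\cT$ by deleting finitely many half-trees. Since the valence is infinite, two cores with a common vertex contain a common half-tree. Thus two cores are disjoint if and only if their sets of ends are disjoint.

\begin{definition}
A \emph{list} $\cL$ is a finite nonempty set of pairs $(p_j,q_j)\in Q^2$ such that the half-trees $p_jY$ are pairwise disjoint and miss $o$, and the same holds for the half-trees $q_jY$. Its cores are
\[
\Gamma_1=\cT\setminus\bigcup_jp_jY,\qquad\Gamma_{-1}=\cT\setminus\bigcup_jq_jY.
\]
The list defines a partial bijection $a$ of $\partial\cT$, equal to $q_jp_j^{-1}$ on $p_j\partial Y$. A \emph{completion} of $\cL$ is an extension of $a$ by a bijection $\partial\Gamma_1\to\partial\Gamma_{-1}$.
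\end{definition}

Completions exist, since both cores have continuum many ends. In the free product $Q*\langle a\rangle$, put $b_j=q_j^{-1}ap_j$. For a half-tree $W$, let $R(W)$ be the subgroup generated by all $fb_jf^{-1}$ with $f\in Q$ and $f\iota Y\subset W$. Note that $fR(W)f^{-1}=R(fW)$. We define
\[
G_\cL=(Q*\langle a\rangle)/\langle\!\langle\,[R(Y),R(\iota Y)]\,\rangle\!\rangle,
\]
with generating set $\{\rho^{\pm1},\iota,a^{\pm1}\}$, and we keep the notation $R(W)$ in this quotient. Then $R(W)$ and $R(W')$ commute whenever $W$ and $W'$ are disjoint.

Under any completion, $b_j$ fixes $\partial Y$ pointwise, so $R(W)$ is supported in $\partial W$. Hence every completion defines an action of $G_\cL$ on the set $\partial\cT$. Since $b_j$ commutes with $R(Y)$, we have
\begin{equation}\label{eq_conj}
a^{-1}(q_juq_j^{-1})a=p_jup_j^{-1}\qquad\text{for } u\in R(Y).
\end{equation}
Put $H_1=\prod_jR(p_jY)$ and $H_{-1}=\prod_jR(q_jY)$. Then $aH_1a^{-1}=H_{-1}$, and $H_\ep$ fixes $\partial\Gamma_\ep$ pointwise under every completion, for $\ep=\pm1$.

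Without a completion, a word $v$ in the generators defines a partial map of $\partial\cT$, with the letters applied from right to left. We say that $v$ \emph{carries} a core $\Gamma$ if this map is defined on all of $\partial\Gamma$. A subtree disjoint from $\Gamma_\ep$ lies in a single one of the half-trees deleted to form $\Gamma_\ep$. By induction on its length, a word carrying $\Gamma$ therefore agrees on $\partial\Gamma$ with a unique element of $Q$, which we call its \emph{transport}.

In analogy with Britton's lemma, a \emph{pinch} is a subword $a^{-\ep}va^\ep$ in which $v$ carries $\Gamma_{-\ep}$ with trivial transport. A word without pinches is \emph{reduced}, and so is any path labelled by it.

The Cayley graph of $Q$ with respect to $\{\rho^{\pm1},\iota\}$ is a trivalent tree. For a finite set $A\subset Q$, let $\tau(A)$ be the length of a shortest loop in this tree that is based at $1$ and visits all of $A$. It is twice the number of edges in the subtree spanned by $A\cup\{1\}$. Put
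\[
K(\cL)=\max_I\bigl|\tau(\{p_j : j\in I\})-\tau(\{q_j : j\in I\})\bigr|,
\]
where $I$ runs over all sets of indices.

\begin{lemma}\label{lem_reduce}
Every word of length $l$ is equal in $G_\cL$ to a reduced word of length at most $(K(\cL)+1)l$.
\end{lemma}

\begin{proof}
It suffices to replace a pinch by a word that has two fewer letters $a^{\pm1}$ and is longer by at most $K(\cL)$. By symmetry, we consider a pinch $a^{-1}va$. Write $v=s_k\cdots s_1$, let $\theta_i$ be the transport of $\Gamma_{-1}$ by $s_i\cdots s_1$, and put
\[
\eta_i=\theta_i^{-1}s_i\cdots s_1\in G_\cL,\qquad o_i=\theta_i^{-1}o\in\cT.
\]
Then $\theta_0=\theta_k=1$, $\eta_0=1$, and $\eta_k=v$.

If $s_i\in\{\rho^{\pm1},\iota\}$, then $\theta_i=s_i\theta_{i-1}$ and $\eta_i=\eta_{i-1}$. In this case $o_i=o_{i-1}$ unless $s_i=\iota$, when the vertex moves along the directed edge $\theta_{i-1}^{-1}e$.

If $s_i=a$, then $\theta_{i-1}\Gamma_{-1}\subset p_nY$ for some index $n$. Put $f=\theta_{i-1}^{-1}p_n=\theta_i^{-1}q_n$. Then $\eta_i\eta_{i-1}^{-1}=fb_nf^{-1}$. The half-tree $f\iota Y$ is disjoint from $\Gamma_{-1}$, so it lies in some $q_jY$. It contains $o_{i-1}$ and $o_i$, because $o$ lies in neither $p_nY$ nor $q_nY$. Thus
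\[
o_{i-1},o_i\in q_jY\qquad\text{and}\qquad\eta_i\eta_{i-1}^{-1}\in R(q_jY).
\]
The same conclusion holds when $s_i=a^{-1}$, with $p_n$ and $q_n$ exchanged.

Consequently, the sequence $(o_i)$ enters and leaves $q_jY$ only along the edge $q_je$. Just before it enters, and just after it leaves, we have $\theta_i^{-1}=q_j$. Call the subword $u$ of $v$ between these two moments an \emph{excursion} into $q_jY$. During the excursion, $\eta_i$ is multiplied on the left by $q_juq_j^{-1}$, so $u\in R(Y)$. Outside the excursions, $\eta_i$ does not change.

Let $I$ be the set of indices of the half-trees that are entered. For $j\in I$, let $u_j$ be the concatenation of the excursions into $q_jY$, in the order in which they appear in $v$. The subgroups $R(q_jY)$ commute with each other, so $v=\prod_{j\in I}q_ju_jq_j^{-1}$. By \eqref{eq_conj},
\[
a^{-1}va=\prod_{j\in I}p_ju_jp_j^{-1},
\]
where the factors commute. Follow a shortest loop through $\{p_j : j\in I\}$, and insert $u_j$ at the first visit to $p_j$. This gives a word for $a^{-1}va$ of length $\tau(\{p_j : j\in I\})+\sum_j\|u_j\|$, with as many letters $a^{\pm1}$ as $v$.

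On the other hand, outside the excursions, the elements $\theta_i^{-1}$ trace a loop based at $1$ through $\{q_j : j\in I\}$. Hence $\|v\|\ge\tau(\{q_j : j\in I\})+\sum_j\|u_j\|$, and the new word has length at most $\|v\|+K(\cL)$.
\end{proof}

\begin{lemma}\label{lem_extend}
Let $\cL$ be a list, $w$ a reduced word, and $W$ a half-tree. There are lists $\cL(N)\supset\cL$, defined for all large $N$, with the following properties.
\begin{enumerate}
\item If $w$ involves $a$, then with respect to $\cL(N)$ the word $w$ is defined on all ends of some half-tree and moves each of them. If the rightmost letter of $w$ is $a^\ep$, this half-tree lies in the core $\Gamma_\ep$ of $\cL$.
\item With respect to $\cL(N)$, both the domain and the range of $a$ meet $\partial W$.
\item As $N\to\infty$, the added half-trees shrink to finitely many ends, and $K(\cL(N))$ stays bounded.
\item Each word that is reduced for $\cL$ is reduced for $\cL(N)$ when $N$ is large enough.
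\end{enumerate}
\end{lemma}

\begin{proof}
The ends of $\cT$ correspond to the infinite geodesic words in $\rho^{\pm1},\iota$ with infinitely many letters $\iota$. Call an end $\xi$ \emph{tame} if eventually every second letter is $\iota$. Every nonempty open set contains uncountably many tame ends. For a tame end $\xi$ and large $N$, let $\xi(N)\in Q$ be its prefix of length $N$ or $N+1$ that is followed by $\iota$. The half-trees $\xi(N)Y$ shrink to $\xi$.

Suppose that $w$ involves $a$. Reading from the right, write
\[
w=v_ka^{\ep_k}v_{k-1}\cdots v_1a^{\ep_1}v_0,
\]
where $v_0$ does not involve $a$, and each $v_i$ with $i\ge1$ is as long as possible subject to carrying $\Gamma_{-\ep_i}$. Let $\theta_i$ be its transport, and let $\theta_0=v_0\in Q$. By maximality, the open sets
\[
O_i=\partial\Gamma_{-\ep_i}\cap\theta_i^{-1}\partial\Gamma_{\ep_{i+1}}\qquad(0<i<k)
\]
are nonempty. Put $O_0=\theta_0^{-1}\partial\Gamma_{\ep_1}$ and $O_k=\partial\Gamma_{-\ep_k}$. Only countably many ends have a nontrivial stabilizer in $Q$. Hence we can choose tame ends $\xi_i\in O_i$ that have trivial stabilizers and lie in distinct $Q$-orbits. For $1\le i\le k$, add to $\cL$ the pair
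\[
(\theta_{i-1}\xi_{i-1}(N),\ \xi_i(N))
\]
if $\ep_i=1$, and the reversed pair if $\ep_i=-1$.

The first coordinates of the new pairs converge to ends of $\Gamma_1$, and the second coordinates converge to ends of $\Gamma_{-1}$. The only possible coincidence among these ends is $\xi_i=\theta_i\xi_i$ with $0<i<k$, which forces $\theta_i=1$. Since $w$ is reduced, we then have $\ep_i=\ep_{i+1}$, so this end occurs once in each coordinate. Thus we obtain a list for large $N$. For this list, $w$ maps $\xi_0(N)\partial Y$ onto the disjoint set $\theta_k\xi_k(N)\partial Y$. This proves (1).

If the domain of $a$ for $\cL$ misses $\partial W$, add one more pair $(\xi(N),\xi'(N))$, where $\xi\in\partial W$ and $\xi'\in\partial\Gamma_{-1}$ are tame ends in new orbits. Treat the range in the same way. This gives (2).

In each coordinate, the new elements have length $N+O(1)$ and converge to distinct ends. If a set of indices contains exactly $n$ new ones, both values of $\tau$ in the definition of $K(\cL(N))$ are therefore $2nN+O(1)$. This proves (3).

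Finally, consider a subword $a^{-\ep}va^\ep$ of a word that is reduced for $\cL$. If $v$ carries $\Gamma_{-\ep}$, then its transport is nontrivial, and it is the same for $\cL(N)$. Otherwise, at the first letter that fails to carry it, a translate of $\Gamma_{-\ep}$ shares a vertex with the core on which that letter is undefined. For large $N$, this vertex survives in both of the corresponding new cores. In neither case is the subword a pinch for $\cL(N)$, which proves (4).
\end{proof}

\begin{corollary}\label{cor_inj}
A reduced word is trivial in $G_\cL$ only if it does not involve $a$ and is trivial in $Q$. Moreover, for every $l$, the natural map $G_\cL\to G_{\cL(N)}$ kills no nontrivial element of length at most $l$ when $N$ is large enough.
\end{corollary}

\begin{proof}
A completion of $\cL(N)$ is also a completion of $\cL$, and $Q$ acts faithfully on $\partial\cT$. Thus Lemma \ref{lem_extend}(1) gives the first claim. For the second, represent the finitely many elements concerned by reduced words, and apply Lemma \ref{lem_extend}(4) and the first claim.
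\end{proof}

\subsection{A quadratic lower bound}
Fix a list $\cL$ and a completion. The argument of this subsection is modelled on the strongly separated hyperplanes of Behrstock and Charney \cite{BC}.

A \emph{wall} is a coset $J=xH_{-1}$ in $G_\cL$. Its \emph{edges} are the edges $(y,ya)$ labelled $a$ with $y\in J$. Its \emph{support} is the nonempty set $x\partial\Gamma_{-1}$, which does not depend on the choice of $x\in J$.

\begin{lemma}\label{lem_walls}
\begin{enumerate}
\item A reduced path crosses each wall at most once.
\item For every wall $J$, there is a function $\chi_J\colon G_\cL\to\{0,1\}$ that increases by $1$ along each edge of $J$ and is constant along all other edges.
\item If the supports of two walls $J$ and $J'$ meet, then $\chi_{J'}$ is constant on the coset $J$. If also $J\ne J'$, it is constant on the set of all endpoints of edges of $J$.
\end{enumerate}
\end{lemma}

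\begin{proof}
(1) Every edge of $xH_{-1}$ joins the coset $xH_{-1}$ to the coset $xaH_1$. Suppose that a reduced path crosses this wall twice, the second time by a letter $a^\ep$. That letter ends in the coset of $H_\ep$, which also contains an endpoint of the first crossing. Hence a reduced word with rightmost letter $a^\ep$ represents an element of $H_\ep$. This element fixes $\partial\Gamma_\ep$ pointwise under every completion, contrary to Lemma \ref{lem_extend}(1).

(2) We show that the signed number of crossings of each wall vanishes on loops. It suffices to check the defining commutators. The path from $1$ labelled by $\beta=fb_jf^{-1}$ crosses only the wall $J_\beta=fq_j^{-1}H_{-1}$. This wall is fixed by $R(fY)$, since $R(q_jY)\subset H_{-1}$. Therefore, if $\beta$ and $\beta'$ are among the defining generators of $R(Y)$ and $R(\iota Y)$, then $\beta'J_\beta=J_\beta$ and $\beta J_{\beta'}=J_{\beta'}$. So the paths labelled $\beta\beta'$ and $\beta'\beta$ have the same crossings.

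We thus obtain an integer-valued function $\chi_J$. By (1) and Lemma \ref{lem_reduce}, any two of its values differ by at most $1$, so we can normalize it as stated.

(3) The support of $J_\beta$ is $fq_j^{-1}\partial\Gamma_{-1}\subset f\iota\partial Y$. If $\beta$ is one of the defining generators of $H_{-1}$, this set lies in $\partial\cT\setminus\partial\Gamma_{-1}$, which is invariant under $H_{-1}$. Hence any two points of $J$ are joined by a path crossing only walls whose supports are disjoint from that of $J$. This proves the first claim, and the second follows from (2).
\end{proof}

\begin{proposition}\label{prop_quadratic}
Suppose that $K(\cL)\le K$ and that $f\in Q$ satisfies
\begin{equation}\label{eq_f}
\partial\Gamma_1\cup f\partial\Gamma_{-1}=\partial\cT,\qquad\partial\Gamma_1\cap f\partial\Gamma_{-1}\ne\emptyset.
\end{equation}
For every $\delta\in(0,1)$, there are $\kappa,r_0>0$, depending only on $\delta$, $K$, and $f$, such that the divergence function of $G_\cL$ satisfies $\phi_\delta(r)\ge\kappa r^2$ for all $r\ge r_0$.
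\end{proposition}

\begin{proof}
Write $f$ as a shortest word in $\rho^{\pm1},\iota$. The \emph{axis} is the bi-infinite path through $1$ labelled $\cdots afaf\cdots$. Let $e_i$ be its edge $((af)^i,(af)^ia)$, let $J_i$ be the wall of $e_i$, and put $\chi_i=\chi_{J_i}$. All finite subpaths of the axis are reduced. Hence the walls $J_i$ are distinct, and both rays of the axis leave every ball. Since $a\partial\Gamma_1=\partial\Gamma_{-1}$, condition \eqref{eq_f} says that the supports of $J_i$ and $J_{i+1}$ meet and together cover $\partial\cT$.

By Lemma \ref{lem_walls}(3), we have $\chi_i=1$ at the endpoints of the edges of $J_{i+1}$, and $\chi_{i+1}=0$ at those of $J_i$. No edge can therefore enter the set where $\chi_i=0$ and $\chi_{i+1}=1$, so this set is empty. Thus $\chi_{i+1}\le\chi_i$ everywhere. It follows that the walls $J_i$ crossed by a reduced path have consecutive indices and are crossed in monotone order.

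We claim that a reduced path $\pi$ crossing $J_{i-1}$, $J_i$, and $J_{i+1}$ contains $e_i$. Put $z=(af)^i$. The path crosses $J_i$ along an edge $(zh,zha)$ with $h\in H_{-1}$. Suppose that $h\ne1$. Since $h$ fixes $\partial\Gamma_{-1}$ pointwise, it does not lie in $Q$. A reduced word for $h$ thus involves $a$, so $\chi_{J'}(z)\ne\chi_{J'}(zh)$ for some wall $J'$.

By Lemma \ref{lem_walls}(3), the support of $J'$ is disjoint from that of $J_i$. Hence $J'$ is none of $J_{i-1},J_i,J_{i+1}$, and its support lies in the supports of both $J_{i-1}$ and $J_{i+1}$. So $\chi_{J'}$ is constant on the endpoints of the edges of each of these two walls. Following the axis from $e_{i-1}$ to $e_{i+1}$, we see that both constants equal $\chi_{J'}(z)$. Since $\pi$ visits $zh$ between its crossings of $J_{i-1}$ and $J_{i+1}$, it crosses $J'$ twice. This contradiction proves the claim.

Now choose $x$ and $y$ on the two rays of the axis with $|x|=|y|=r$, and let $\gamma$ join them while avoiding $B(\delta r)$. Put
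\[
I=\{i\in\ZZ : 0\le i(\|f\|+1)<\delta r/2\},\qquad\lambda=\left\lfloor\frac{\delta r}{2(K+1)}\right\rfloor,
\]
and assume that $r$ is large enough that $\lambda\geq1$. Cut $\gamma$ into at most $\|\gamma\|/\lambda+1$ pieces of length at most $\lambda$. By Lemma \ref{lem_reduce}, we can replace each piece by a reduced path with the same endpoints and length at most $\delta r/2$.

The new pieces avoid $B(\delta r/2)$, so they contain no edge $e_i$ with $i\in I$. By the claim, each of them crosses at most two of the walls $J_i$ with $i\in I$. But all these walls separate $x$ from $y$. Hence $\|\gamma\|\ge\lambda(\#I/2-1)$, which is the required quadratic bound.
\end{proof}

\subsection{The limit group}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Enumerate all words as $w_1,w_2,\dots$ and all half-trees as $W_1,W_2,\dots$, and put $\delta_n=1/(n+1)$. We construct lists $\cL_1\subset\cL_2\subset\cdots$ and integers $r_1<r_2<\cdots$ such that the divergence function of $G_n=G_{\cL_n}$ satisfies
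\begin{equation}\label{eq_stage}
\phi_{\delta_n}(r)>\psi(r)\qquad\text{for all } r\ge r_n.
\end{equation}

To satisfy \eqref{eq_f} for a given list, it suffices to choose half-trees $W\subset\Gamma_1$ and $W'\subset\Gamma_{-1}$, and an element $f$ that maps the complement of $W'$ onto a half-tree properly contained in $W$. So we can start with $\cL_1=\{(1,1)\}$, and Proposition \ref{prop_quadratic} provides $r_1$, because $\psi(r)=o(r^2)$.

Given $\cL_n$, apply Lemma \ref{lem_extend} to $W_n$ and to a reduced word equal to $w_n$ in $G_n$. By part (3) of that lemma, $K(\cL_n(N))$ is bounded, and the same $W$, $W'$, and $f$ work for all large $N$. Proposition \ref{prop_quadratic} therefore gives a single $r_{n+1}>r_n$ such that \eqref{eq_stage}, with index $n+1$, holds for $\cL_n(N)$ for all large $N$. Put
\[
l_n=\max_{r\le r_{n+1}}(2r+\psi(r)).
\]
By Corollary \ref{cor_inj}, we can take $\cL_{n+1}=\cL_n(N)$ with $N$ so large that $G_n\to G_{n+1}$ kills no nontrivial element of length at most $l_n$.

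By Lemma \ref{lem_extend}(2), the union of the lists defines a homeomorphism $a$ between two dense open subsets of $\partial\cT$. Every word is then defined on a dense open set. Let $X$ be the set of ends at which all words are defined. It is invariant, and it is dense by Baire's theorem. Let $G$ be the group of homeomorphisms of $X$ generated by $\rho$, $\iota$, and $a$.

The group $G$ is a quotient of every $G_n$. By Lemma \ref{lem_extend}(1) and the faithfulness of $Q$ on $X$, the word $w_n$ is either trivial in $G_n$ or nontrivial in $G$. Hence $G$ is the direct limit of the $G_n$. As $(l_n)$ is nondecreasing, $G_n\to G$ kills no nontrivial element of length at most $l_n$.

Let $r_n\le r\le r_{n+1}$, and let $x,y\in G_n$ realize $\phi_{\delta_n}(r)$. Their images in $G$ still have length $r$. Suppose that a path of length at most $\psi(r)$ joins these images and avoids $B(\delta_nr)$. Its lift starting at $x$ ends at $y$, because $2r+\psi(r)\le l_n$, and it also avoids $B(\delta_nr)$. This contradicts \eqref{eq_stage}. Thus $\phi_{\delta_n}(r)>\psi(r)$ holds in $G$ for $r_n\le r\le r_{n+1}$. Since $\phi_\delta$ is nondecreasing in $\delta$, the required lower bound follows.

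It remains to obtain an action on the Cantor set. Let $\mathcal{B}$ be the Boolean algebra of clopen subsets of $X$ generated by the $G$-translates of $X\cap\partial Y$. It is countable, and it contains the basis of $X$ formed by the sets $X\cap\partial W$. Hence it is atomless, its Stone space is a Cantor set, and $G$ acts faithfully on this space.

Every nonempty member of $\mathcal{B}$ contains a set $X\cap\partial W$. Passing to complements, every proper member is contained in such a set. Since $Q$ is transitive on half-trees, the action is extremely proximal. Finally, $a$ is nontrivial in every $G_n$ by Corollary \ref{cor_inj}, hence in $G$, and it is supported in $X\cap\iota\partial Y$. Every set $X\cap\partial W$ therefore supports a $Q$-conjugate of $a$, and so does the corresponding clopen subset of the Stone space. Thus the action is micro-supported.
\end{proof}

\end{document}
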